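\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Large surgeries and $L$-space knots]{Large surgeries, fibre surfaces and characterizing slopes for $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every slope $p/q\geq 8g(K)$ is characterizing for every non-trivial $L$-space knot $K$. Bounds linear in the genus were previously known for torus knots, through work of McCoy and Ni. The proof has two parts. First, an $L$-space surgery of slope at least $4g(K)+8$ determines the Alexander polynomial, whether or not it bounds a sharp 4-manifold. Second, when two fibred knots with non-zero fractional Dehn twist coefficient share a large surgery, the fibration of one can be homotoped into the exterior of the other.
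\end{abstract}
\maketitle

\section{Introduction}
By an {\em $L$-space knot} we mean a knot $K\subseteq S^3$ with a positive surgery which is an $L$-space. Examples include the algebraic knots and all knots with a positive lens space surgery. A slope $p/q$ is {\em characterizing} for $K$ if no other knot $K'$ satisfies $S^3_{p/q}(K')\cong S^3_{p/q}(K)$. Here and below, homeomorphisms preserve orientation and $q>0$. We show that one explicit bound, depending only on the genus, gives characterizing slopes for all $L$-space knots.

\begin{thm}\label{thm:main}
If $K$ is a non-trivial $L$-space knot, then every slope $p/q\geq 8g(K)$ is characterizing for $K$.
\end{thm}

For torus knots, Ni and Zhang obtained a bound which is quadratic in the genus \cite{NZ}. McCoy replaced it by $\frac{43}{4}(2g-1)$ \cite{McCsharp}, and Ni reduced it further \cite{Ni20}. Building on work of Lackenby \cite{Lac}, McCoy went on to show that all sufficiently large slopes are characterizing for any given $L$-space knot \cite{McChyp,McCfloer}. For a hyperbolic knot, those arguments identify the dual knot as a short geodesic, and the resulting threshold depends on the geometry of the knot complement. Some hypothesis on $K$ is necessary, since the knot $8_6$ has no integer characterizing slope \cite{BM}.

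The first step is to control the genus of $K'$. In \cite{McCsharp} this is done for slopes at least $4g(K)+4$ using changemaker lattices, which require the surgery to bound a sharp 4-manifold. The estimates of \cite{McCtorus} avoid this requirement, but are quadratic in the genus. We obtain a linear bound without any 4-manifold. Write $K^*$ for the dual knot, that is, the core of the surgery solid torus.

\begin{thm}\label{thm:alex}
Let $K$ be a non-trivial knot, and suppose that $S^3_{p/q}(K)\cong S^3_{p/q}(K')$ is an $L$-space with $p/q\geq 4g(K)+8$. Then $K^*$ and $K'^*$ are homologous up to sign,
\[\Delta_K(t)=\Delta_{K'}(t)\quad\text{and}\quad g(K)=g(K').\]
\end{thm}

Distinct $L$-space knots can have the same Alexander polynomial, so the main task is to recover the knot itself. This part of the argument does not use Floer homology, and it applies more widely.

\begin{thm}\label{thm:fibred}
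Let $g\geq 2$, and let $K$ and $K'$ be non-trivial fibred knots of genus at most $g$ with non-zero fractional Dehn twist coefficients. Suppose that $S^3_{p/q}(K)\cong S^3_{p/q}(K')$ with $|p/q|\geq 8g$. If $|p|<12g$, suppose also that $K^*$ and $K'^*$ are homologous up to sign. Then $K=K'$.
\end{thm}

To prove this, we use the stable lamination of the monodromy to measure how far a path turns around $K^*$. A count of turns shows that $K'^*$ is homotopic to a power of $K^*$. A second count shows that the fibre of $K'$ can be homotoped into the exterior of $K$ in an essentially unique way. Uniqueness makes this lift compatible with the monodromy, and so produces an isomorphism of knot groups.

We do not claim that the constant $8$ is optimal. The homeomorphism $S^3_{21}(T_{11,2})\cong S^3_{21}(T_{5,4})$ \cite{NZ} shows that the slope $4g(K)+1$ can fail to be characterizing. Our method does not decide what happens between this value and $8g(K)$.

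\section{The Alexander polynomial}\label{sec:alex}
This section contains the proof of Theorem~\ref{thm:alex}.

\subsection{Differences of $d$-invariants}
Let $r=p/q>0$. The spin$^c$-structures on $S^3_r(K)$ have a standard affine labelling by $\Z/p$ \cite[Section~7]{OSrat}. Adding $q$ to a label corresponds to the action of the meridian, so adding $1$ corresponds to the action of $[K^*]$, suitably oriented. Write $D(i)=d(S^3_r(K),i)$, and let $L(i)$ be the same function for the unknot. Ni and Wu \cite[Proposition~1.6]{NWcos} show that for $0\leq i<p$,
\begin{equation}\label{eq:NW}
D(i)=L(i)-2V(i),\qquad V(i)=\max\{V_{\lfloor i/q\rfloor},V_{\lceil (p-i)/q\rceil}\}.
\end{equation}
The integers $V_s$ depend only on $K$. They satisfy $V_s-V_{s+1}\in\{0,1\}$ and vanish for $s\geq g(K)$. The recursion of \cite[Proposition~4.8]{OSabs} gives
\begin{equation}\label{eq:lens}
L(i+q)-L(i)=\frac{2i+1-p}{p}\qquad\text{for }0\leq i<p.
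\end{equation}
For a non-trivial $L$-space knot, the $V_s$ with $s\geq0$ are the torsion coefficients of $\Delta_K$. They therefore determine $\Delta_K$, and $V_{g(K)-1}=1$. For such a knot, $S^3_r(K)$ is an $L$-space precisely when $r\geq 2g(K)-1$ \cite{OSlens,OSrat}.

The inequality in the next lemma is an instance of the rational genus bound of Ni and Wu \cite{NWgen}.

\begin{lem}\label{lem:step}
If $i+1\equiv qs \bmod p$ with $1\leq s\leq p$, then
\[D(i+1)-D(i)\equiv\frac{2s-1-p}{p}\bmod 2.\]
If $S^3_r(K)$ is an $L$-space, then $|D(i+1)-D(i)|\leq 1+1/q$ for all $i$.
\end{lem}
\begin{proof}
By \eqref{eq:lens}, the numbers $L(qs)-L(qs-1)$ for $s=1,\dots,p$ form an arithmetic progression with difference $2/p$. Their sum is zero, so they equal $(2s-1-p)/p$. This gives the congruence.

The difference $V(i)-V(i+1)$ lies in $\{0,\pm1\}$. It can equal $1$ only if $s\leq g(K)$, and it can equal $-1$ only if $s>p-g(K)$. In these cases \eqref{eq:NW} gives $|D(i+1)-D(i)|\leq 1+(2g(K)-1)/p\leq 1+1/q$. Otherwise $|D(i+1)-D(i)|<1$.
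\end{proof}

\subsection{The class of the dual knot}
\begin{proof}[Proof of Theorem~\ref{thm:alex}]
Let $g=g(K)$ and $B=1+1/q$. Orient the dual knots so that $[K'^*]=a[K^*]$ with $1\leq a\leq p/2$. They have the same self-linking number, so $a^2\equiv 1\bmod p$. Put $\delta(i)=D(i+a)-D(i)$. Lemma~\ref{lem:step}, applied to $K'$, shows that
\begin{equation}\label{eq:delta}
|\delta(i)|\leq B\quad\text{for all } i.
\end{equation}

\begin{claim} $a\leq 2q+1$.\end{claim}
\begin{proof}[Proof of Claim]
The function $V$ vanishes on $I=[qg,\,p-qg+q-1]$. If $i$ and $i+a+q$ both lie in $I$, then \eqref{eq:lens} gives $\delta(i+q)-\delta(i)=2a/p$. Set $A=a/q$. Starting from $i=qg$, we may take $\lceil r-2g-A\rceil$ such steps. Hence \eqref{eq:delta} implies that
\begin{equation}\label{eq:run}
A(r-2g-A)\leq Br.
\end{equation}
The left side is strictly concave in $A$, and $r-2g\geq r/2+4$. At $A=r/2$ its value is at least $2r$, and at $A=2B$ its value is at least $Br+4B(2-B)$. Since $a\neq p/2$, it follows that $A\leq 2B$. Equality would require $q=1$, $p=4g+8$ and $a=4$, which is impossible as $a$ is coprime to $p$. Thus $a<2q+2$.
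\end{proof}

\begin{claim} $a=1$.\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $a>1$. Then $p$ divides $a^2-1$, and $12q\leq p\leq a^2-1\leq 4q(q+1)$. This excludes $q=1$. It forces $p=24$ if $q=2$ and $p=48$ if $q=3$, and neither is coprime to $q$. So $q\geq4$ and $a\geq 7$.

Let $w=\min\{a,q\}\geq4$, and consider the $w$ labels with $qg-w\leq i<qg$. For these we have $V(i)=1$, while $i+q$, $i+a$ and $i+a+q$ all lie in $I$. Hence $\delta(i)=\delta(i+q)+2-2a/p$, and \eqref{eq:delta} gives
\[1-\frac1q-\frac{2a}{p}\leq\delta(i)\leq 1+\frac1q.\]
This interval has length at most $7/8$. Choose $u$ with $qu\equiv a\bmod p$ and $|u|\leq p/2$. By Lemma~\ref{lem:step}, $\delta(i+1)-\delta(i)\equiv 2u/p\bmod 2$. So our $w$ values of $\delta$ form an arithmetic progression with difference exactly $2u/p$, and $(w-1)|u|\leq p/q+a$. Since $aq\leq w(2q+1)$, we obtain
\[|qu-a|\leq\frac{p+aq}{w-1}+a\leq \frac p3+\frac73(2q+1)<p.\]
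Therefore $a=qu$, and $a$ is $q$ or $2q$.

If $a=q$, then $\delta(qg-1)=1+(2qg-1)/p$. Now \eqref{eq:delta} gives $p\geq q(2q-1)>a^2-1$, a contradiction. If $a=2q$, then $p<4q^2$, and \eqref{eq:run} gives $2(r-2g-2)<r+4$. This contradicts $r\geq 4g+8$.
\end{proof}

Let $D'$ be the function of \eqref{eq:NW} for $K'$. By the second claim and the conjugation invariance of $d$-invariants, there is $e$ such that $D'(i)=D(i+e)$ for all $i$. The congruence in Lemma~\ref{lem:step} forces $e\equiv0\bmod p$. Taking $i=qs$ in \eqref{eq:NW} gives $V_s(K')=V_s(K)$ for $0\leq s\leq g$. In particular $V_g(K')=0$, so the two sequences agree for all $s\geq 0$. They determine the Alexander polynomial and the genus.
\end{proof}

\section{Surfaces in the exterior of a fibred knot}\label{sec:surfaces}
Let $K$ be a fibred knot with fibre $F$ and exterior $M$. Write $T=\partial M$ and $\Gamma=\pi_1(M)$, and let $P=\langle\mu,\lambda\rangle$ be the peripheral subgroup. The {\em outer piece} is the piece of the JSJ decomposition of $M$ containing $T$. In this section and the next, we assume that the outer piece is hyperbolic. Then $P$ is malnormal in $\Gamma$ \cite{HW}, and the monodromy is pseudo-Anosov on the piece of $F$ containing $\partial F$.

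\subsection{Turning numbers}
Give the interior of $F$ a complete hyperbolic metric of finite area. Let $\mathcal L$ be the stable geodesic lamination of the pseudo-Anosov piece containing $\partial F$. The complementary region containing the cusp is a punctured ideal $\ell$-gon for some $\ell\geq1$. The $\ell$ geodesics from the cusp to its ideal vertices, and their lifts to $\Hy$, will be called {\em prongs}. Distinct prongs are disjoint.

The lifts of the powers of the monodromy give an orientation-preserving action of $\Gamma$ on $\partial\Hy$. This action permutes the prongs, regarded as pairs of endpoints. It is transitive on the set $C$ of parabolic fixed points, which we identify with the set of boundary components of the universal cover $\wt M$. Let $z_0\in C$ be the point with stabilizer $P$.

The prongs at $z\in C$ cut $\Hy$ into {\em sectors}, which we number consecutively by $\Z$ using the orientation. Every other point of $C$ lies in the ideal boundary of exactly one of these sectors. For $x,y\in C\setminus\{z\}$, the {\em turning number} $\theta_z(x,y)$ is the index of the sector containing $y$ minus the index of the sector containing $x$. Turning numbers are $\Gamma$-invariant. There is a homomorphism $\rho\colon P\to\Z$ such that
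\[\theta_{z_0}(x,\gamma x)=\rho(\gamma)\quad\text{for all }\gamma\in P.\]
We have $|\rho(\lambda)|=\ell$, and the fractional Dehn twist coefficient of $K$ is $\pm\rho(\mu)/\ell$.

We say that the geodesic $xy$ {\em spans} a sector if it crosses both of the prongs bounding it. The number of sectors it spans is
\[s(x,y)=\sum_{z\neq x,y}\max\{|\theta_z(x,y)|-1,\,0\}.\]
This number is finite. Indeed, a sector at $z$ contains a lifted leaf of $\mathcal L$ joining the far ends of its two prongs, and a spanning geodesic crosses the perpendicular from $z$ to this leaf. These perpendiculars project to $\ell$ proper rays in $F$, which a geodesic from the cusp to itself crosses finitely often.

Let $x,y,w\in C$ be distinct. We call $z\in C$ a {\em centre} of the triangle $xyw$ if the vertices other than $z$ lie in pairwise distinct sectors at $z$. Here $z$ may or may not be a vertex.

\begin{lem}\label{lem:turn}
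Let $x,y,z\in C$ be distinct.
\begin{enumerate}
\item If $\theta_z(x,y)\neq0$, then $\theta_x(z,y)=0$.
\item Every triangle has at most one centre.
\item If $\theta_z(x,y)\neq0$, then $s(x,y)=s(x,z)+s(z,y)+|\theta_z(x,y)|-1$.
\item If $\theta_z(x,y)=0$, then $s(x,y)\leq s(x,z)+s(z,y)+1$.
\end{enumerate}
\end{lem}
\begin{proof}
All the prongs at $x$ lie in one sector at $z$. So they do not separate $z$ from a point in another sector, which is (1).

Suppose that $z$ is a centre of a triangle and that $z'\neq z$. At least two vertices are either equal to $z$ or outside the sector at $z$ containing $z'$. By (1), these two lie in the same sector at $z'$. This proves (2).

For $w\neq x,y,z$ we have $\theta_w(x,y)=\theta_w(x,z)+\theta_w(z,y)$. If both summands are non-zero, then (1) gives $\theta_z(x,y)=0$. Together with (1), this proves (3). In general, the contribution of $w$ to $s(x,y)$ exceeds its contribution to $s(x,z)+s(z,y)$ by at most one, and it does so only if $w$ is the centre of $xyz$. This proves (4).
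\end{proof}

\subsection{An Euler characteristic estimate}
Let $S$ be a compact oriented surface, each component of which has non-empty boundary and negative Euler characteristic. Let $f\colon(S,\partial S)\to(M,T)$ be a map. A lift of $f$ labels each boundary component of the universal cover $\wt S$ by a point of $C$. An arc in $S$ is {\em peripheral} if its image is homotopic into $T$ relative to its endpoints. Equivalently, the two ends of a lift have the same label.

Suppose that no essential simple arc is peripheral, and fix an ideal triangulation of $S$. The labels identify each triangle of $\wt S$ with an ideal triangle in $\Hy$. For each edge $xy$ and each sector $\sigma$ which it spans, place a {\em mark} where $xy$ crosses the lower prong of $\sigma$. Suppose that $\sigma$ is a sector at $z$ and that $xyw$ is a triangle containing this edge. Exactly one of the following occurs.
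\begin{enumerate}
\item[(i)] $w=z$. Then the prong joins the mark to the corner at $w$.
\item[(ii)] $w\neq z$ and $w\notin\sigma$. Then exactly one other edge of the triangle spans $\sigma$, and the prong joins the two marks.
\item[(iii)] $w\in\sigma$. Then we say that the mark has a {\em dead end} in this triangle.
\end{enumerate}
The segments in (i) and (ii) are disjoint. Their arrangement depends only on the circular order of endpoints, so it is $\Gamma$-invariant. They therefore descend to a finite collection of disjoint simple arcs and closed curves in $S$, which we call the {\em track}. The sector $\sigma$ is constant along each lift of a component of the track, and such a lift never backtracks in the tree dual to the triangulation of $\wt S$.

The following is a version for singular surfaces of Gabai's bound on the degeneracy slope \cite{Gab}; compare \cite{Ich}.

\begin{lem}\label{lem:area}
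If no essential simple arc in $S$ is peripheral, then
\[\sum_{\beta}|\rho(f(\beta))|\leq-2\chi(S),\]
where $\beta$ runs over the components of $\partial S$. The same holds if $S$ is an annulus. In particular, $\ell\leq 4g(K)-2$.
\end{lem}
\begin{proof}
For an annulus, each boundary curve fixes two points of $C$, so $\rho$ vanishes on it. Otherwise, consider the track. Assign the angle $\theta_w(x,y)$ to the corner at $w$ of the oriented triangle $xyw$. The angles around $\beta$ sum to $\pm\rho(f(\beta))$.

A corner of angle $\theta\neq0$ contains $|\theta|-1$ ends of the track. No component of the track has both ends at corners, since it would be an essential simple arc which is peripheral. So the number of ends at corners is at most the number of dead ends. The sum of the absolute values of all angles is therefore at most the number of non-zero angles plus the number of dead ends.

A non-zero angle arises only from a centre which is a vertex. A dead end arises only from a centre which is not a vertex, and then $\sigma$ is the middle one of the three sectors containing vertices. By Lemma~\ref{lem:turn}(2), each of the $-2\chi(S)$ triangles contributes at most one to the total. The last statement is the case $S=F$.
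\end{proof}

\subsection{Taut surfaces}
Let $f\colon(S,\partial S)\to(M,T)$ be any map, with $S$ as above. We call $f$ {\em taut} if $-\chi(S)\leq 2g(K)-1$ and $f_*[S]=m[F]$ in $H_2(M,T)$ for some $m\neq0$. The next lemma is the usual argument for equality in the Milnor--Wood inequality.

\begin{lem}\label{lem:taut}
If $f$ is taut, then $\chi(S)=\chi(F)$ and $m=\pm1$. If $S$ is oriented so that $m=1$, then on each component of $\wt S$ the labelling is injective and preserves the circular order.
\end{lem}
\begin{proof}
The circular order defines a $\Gamma$-invariant cocycle $C^3\to\{0,\pm1\}$, and hence a class in $H^2(M,T)$. Its value on $f_*[S]$ is the sum of the signs of the $-2\chi(S)$ labelled triangles. Its value on $[F]$ is $4g(K)-2$. So $m=\pm1$, $\chi(S)=\chi(F)$, and every triangle has sign $m$. Thus adjacent triangles of $\wt S$ lie on opposite sides of their common edge in $\Hy$. Adding the triangles one at a time proves the last statement.
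\end{proof}

In particular, a taut surface has no peripheral essential arcs, and no two of its corner angles have opposite signs. An essential simple closed curve in $S$ is {\em accidental} if it is not boundary-parallel and its image is homotopic into $T$. We call $f$ {\em clean} if it has no accidental curves. The inclusion of $F$ is taut and clean.

\begin{lem}\label{lem:clean}
Suppose that $f$ is taut and clean.
\begin{enumerate}
\item There are disjoint essential simple arcs which cut $S$ into discs, none of which spans a sector.
\item If $\partial S$ is connected, then an essential simple arc with labels $x,y$ satisfies $|\theta_z(x,y)|\leq\ell$ for all $z\neq x,y$.
\end{enumerate}
\end{lem}
\begin{proof}
Take any ideal triangulation, and a mark on an edge $xy$ belonging to a sector $\sigma$ at $z$. Follow the track into the triangle which lies on the same side of $xy$ as $z$. The ideal boundary of $\sigma$ is on the other side, so we do not meet a dead end. Continuing towards $z$, we either reach a corner labelled $z$ or traverse a closed component of the track.

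The second case cannot occur. A closed component is essential in $S$, and its image in $\Gamma$ fixes $z$. As $f$ is clean, it is boundary-parallel, so its lift encircles a vertex of $\wt S$. The label of this vertex is not $z$, because the edges leaving it span $\sigma$. The image of the curve then fixes two points of $C$, and so is trivial by malnormality. This contradicts the injectivity of the labelling.

To prove (1), take a system of disjoint, pairwise non-parallel, essential arcs which cuts $S$ into discs and minimizes the total number of spanned sectors. Extend it to a triangulation. If an arc of the system has a mark, follow the track from this mark to a corner labelled $z$. Cut the last arc $xy$ of the system which is met, and extend both halves along the track to the corner. The new system still cuts $S$ into discs. By Lemma~\ref{lem:turn}(3) it spans fewer sectors, which is a contradiction.

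For (2), suppose that $\theta_z(x,y)>\ell$. Extending the arc to a triangulation, we see that $z$ is the label of a vertex of $\wt S$. A generator $\gamma$ of the stabilizer of this vertex shifts the sectors at $z$ by $\ell$. So $x,\gamma x,y,\gamma y$ occur in this circular order. By Lemma~\ref{lem:taut}, two lifts of the arc cross, which is impossible.
\end{proof}

\section{Large surgeries}\label{sec:large}
We keep the notation of Section~\ref{sec:surfaces} and assume in addition that $\rho(\mu)\neq0$. Fix $g\geq\max\{g(K),2\}$ and a slope $p/q\geq8g$. Let $\alpha=\mu^p\lambda^q$ and $k=|\rho(\alpha)|$. By Lemma~\ref{lem:area},
\begin{equation}\label{eq:k}
k\geq p-q\ell\geq q(4g+2)\geq\ell+4.
\end{equation}
Write $Y=S^3_{p/q}(K)=M\cup U$, where $U$ is the solid torus with core $K^*$. Let $\pi\colon\Gamma\to G=\pi_1(Y)$ be the quotient map, and let $N$ be its kernel.

\subsection{The lamination}
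Suspending $\mathcal L$ gives a lamination $\Lambda$ in $Y$ with no compact leaves. The complementary region containing $K^*$ is an ideal $k$-gon bundle over the circle. The other regions are bundles whose fibres are complementary regions of $\mathcal L$. Hence $\Lambda$ is essential.

We use the following results of Gabai and Oertel \cite{GO}. The universal cover $\wt Y$ is $\R^3$. The leaves lift to properly embedded planes, and the complementary regions are $\pi_1$-injective. Finally, if a transverse arc in $\wt Y$ never enters and leaves a complementary region through the same leaf, then it meets each leaf at most once. In particular, $\pi(P)=\pi_1(U)$ is infinite cyclic and $P\cap N=\langle\alpha\rangle$.

Let $X$ be the set of lifts to $\wt Y$ of the region containing $K^*$, so that $X=N\backslash C$. Each $z\in X$ has $k$ cyclically ordered boundary planes, its {\em sides}. Each side bounds a closed half-space away from $z$, and we say that the side {\em faces} anything in this half-space. The difference of two sides of $z$ is an element of $\Z/k$.

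Part (1) of the next lemma plays the role of the Greendlinger lemma for rotating families \cite{DGO}.

\begin{lem}\label{lem:green}
Call a pair of distinct points $x,y\in C$ {\em efficient} if no $\theta_z(x,y)$ is a non-zero multiple of $k$.
\begin{enumerate}
\item The points of an efficient pair lie in different $N$-orbits.
\item Any two distinct elements of $X$ lift to an efficient pair.
\end{enumerate}
\end{lem}
\begin{proof}
Regard the geodesic $xy$ as a path in a lift of $F$, and project it to $\wt Y$. When it crosses the region corresponding to $z\in C$, it enters and leaves through sides which differ by $\theta_z(x,y)\neq0$. The other regions of $\wt M$ map homeomorphically to $\wt Y$. So for an efficient pair the path meets each leaf at most once. It leaves its initial region and cannot return, which proves (1).

For (2), choose lifts minimizing $s(x,y)$. Suppose that $\theta_z(x,y)$ is a non-zero multiple of $k$. Then there is $\gamma\in N$ fixing $z$ such that $\theta_z(x,\gamma y)=0$. Lemma~\ref{lem:turn} gives $s(x,\gamma y)\leq s(x,y)-k+2$, a contradiction.
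\end{proof}

\subsection{Lifting surfaces}
The following argument is modelled on the use of punctured surfaces in the proofs of the 6-theorem \cite{Ago,Lac00}.

\begin{lem}\label{lem:lift}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and $0\leq-\chi(\Sigma)\leq2g-1$. Every map $f\colon(\Sigma,\partial\Sigma)\to(Y,U)$ is homotopic, as a map of pairs, to a map into $(M,T)$. If an essential simple closed curve $\gamma$ has image homotopic into $U$, then we may arrange that $\gamma$ is mapped into $T$.
\end{lem}
\begin{proof}
Consider maps $f$ in the given homotopy class, together with decompositions $\Sigma=R\cup S$ along simple closed curves, such that $f(R)\subseteq U$, $f(S)\subseteq M$ and $\partial\Sigma\cup\gamma\subseteq R$. These exist by transversality. First minimize the sum of $\max\{0,-\chi\}$ over the components of $S$, and then minimize the number of curves in $R\cap S$.

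A disc component of $S$ could be pushed into $T$ and transferred to $R$. The same is true of a neighbourhood of a peripheral essential simple arc in $S$, or of the whole component containing the arc if that component is an annulus. A disc component of $R$ whose boundary is trivial in $T$ could be pushed into $T$ and transferred to $S$. By minimality none of these occurs, so Lemma~\ref{lem:area} applies to each component of $S$.

The boundary of a component of $R$ disjoint from $\partial\Sigma$ represents a multiple of $\alpha$ in $H_1(T)$. Let $t$ be the number of components for which this multiple is non-zero. These include all the discs, so $\chi(R)\leq t$. Hence
\[tk\leq-2\chi(S)\leq 4g-2+2t,\]
and \eqref{eq:k} gives $t=0$.

Write $U=D^2\times S^1$. The first coordinate of $f$ maps $R\cap S$ to $\partial D^2$, and it has total degree zero on the boundary of each component of $R$ disjoint from $\partial\Sigma$. It therefore extends to a map $R\to\partial D^2$. A straight-line homotopy in $D^2$ now moves $f(R)$ into $T$.
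\end{proof}

In terms of groups, suppose that $\partial\Sigma$ is connected and contains the base point. Then $f_*\colon\pi_1(\Sigma)\to G$ lifts to a homomorphism $h\colon\pi_1(\Sigma)\to\Gamma$ with $h(\partial\Sigma)\in P$. The motion of the base point during the homotopy is absorbed by conjugating by an element of $P$. Since $\partial\Sigma$ is a product of commutators, $h(\partial\Sigma)$ is a power of $\lambda$. Applying the lemma to annuli, and using the malnormality of $P$, we also see that
\begin{equation}\label{eq:mal}
\pi(P)\text{ is malnormal in }G.
\end{equation}

\begin{lem}\label{lem:unique}
Let $\Sigma$ have genus $g(K)$ and connected boundary. Let $h,h'\colon\pi_1(\Sigma)\to\Gamma$ satisfy $h(\partial\Sigma)=h'(\partial\Sigma)=\lambda^{\pm1}$ and $\pi h=\pi h'$. If $h'$ is clean, then $h'=\alpha^ih\alpha^{-i}$ for some $i$.
\end{lem}
\begin{proof}
Both homomorphisms are induced by taut maps. Call $\xi\in\pi_1(\Sigma)$ {\em straight} if it represents an essential simple arc and $|\theta_z(z_0,h(\xi)z_0)|\leq2$ for all $z$.

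\begin{claim}
There is an integer $i$ such that $h'(\xi)=\alpha^ih(\xi)\alpha^{-i}$ for every straight $\xi$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $y=h(\xi)z_0$. Choose $i=i(\xi)$ so that $y'=\alpha^{-i}h'(\xi)z_0$ satisfies $|\theta_{z_0}(y,y')|<k$. For $z\neq z_0,y,y'$, Lemma~\ref{lem:clean}(2) gives $|\theta_z(y,y')|\leq 2+\ell<k$. Since $y'\in Ny$, Lemma~\ref{lem:green}(1) shows that $y'=y$. As $P\cap N=\langle\alpha\rangle$, it follows that $h'(\xi)=\alpha^{i(\xi)}h(\xi)\alpha^{-j}$ for some $j$. The element $\xi^{-1}$ is also straight, and $j=i(\xi^{-1})$.

It remains to show that $i(\xi)$ is independent of $\xi$. We have
\[i(\xi)\rho(\alpha)=\theta_{z_0}(h(\xi)z_0,h'(\xi)z_0).\]
Let $\xi$ and $\eta$ be straight, and let $v_0$ be the base boundary component of $\wt\Sigma$. Let $b$ be the generator of its stabilizer for which $\rho(h(b))=\ell$. Multiplying $\eta$ on the left by a power of $b$ does not change $i(\eta)$, so we may assume that $\eta v_0$ lies between $\xi v_0$ and $b\xi v_0$. By Lemma~\ref{lem:taut}, both $\theta_{z_0}(h(\xi)z_0,h(\eta)z_0)$ and $\theta_{z_0}(h'(\xi)z_0,h'(\eta)z_0)$ lie in $[0,\ell]$. Hence $k|i(\xi)-i(\eta)|\leq\ell<k$.
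\end{proof}

If $h$ is clean, then Lemma~\ref{lem:clean}(1) shows that $\pi_1(\Sigma)$ is generated by $\partial\Sigma$ and straight elements, and we are done.

Suppose that $h$ is not clean. Take a maximal family of disjoint, non-parallel accidental curves for $h$, homotope them into $T$, and cut $\Sigma$ along them. The resulting surface is taut and clean. No two of its corner angles have opposite signs, and each curve appears in its boundary with both orientations. So $\rho$ vanishes on each curve.

By Lemma~\ref{lem:clean}(1), some simple arc from $\partial\Sigma$ to one of these curves $\gamma$ spans no sector. Let its labels be $z_0$ and $z$. Let $\xi$ be the loop which follows this arc, goes round $\gamma$ and returns. Then $h(\xi)$ fixes $z$ and $\theta_z(z_0,h(\xi)z_0)=0$. Every other turning number of the pair $z_0,h(\xi)z_0$ is a sum of two turning numbers of the arc, up to sign. So $\xi$ is straight. By the claim, $\gamma$ is accidental for $h'$, which is a contradiction.
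\end{proof}

\begin{lem}\label{lem:noacc}
An essential simple closed curve in $F$ which is homotopic in $Y$ into $U$ is boundary-parallel in $F$.
\end{lem}
\begin{proof}
Otherwise Lemma~\ref{lem:lift} gives a lift $h$ of $\pi|_{\pi_1(F)}$ with an accidental curve. Since $\pi(\lambda)$ has infinite order, $h(\lambda)=\lambda$. By Lemma~\ref{lem:unique}, $h$ is conjugate to the inclusion, which is clean.
\end{proof}

\subsection{The homotopy class of the dual knot}
To apply these lemmas to the fibre of a second knot, we must first move its boundary into $U$. The second dual knot has small rational genus, and we exploit this using counting functions in the manner of Brooks \cite{Bro}. Knots of much smaller rational genus were classified by Calegari and Gordon \cite{CG}.

\begin{prop}\label{prop:core}
Suppose that $Y\cong S^3_{p/q}(K')$ with $g(K')\leq g$. If $p<12g$, suppose also that $[K'^*]=\pm[K^*]$. Then $K'^*$ is homotopic into $U$.
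\end{prop}

We need some preparation. Consider functions $u$ which assign to each $z\in X$ a side $u(z)$ of $z$, subject to the condition
\begin{equation}\label{eq:point}
\text{if $z\neq z'$, then $u(z)$ faces $z'$ or $u(z')$ faces $z$.}
\end{equation}
Given three such functions $u,v,w$, there is at most one $z$ at which their values are pairwise distinct. Indeed, at least two of the values at such a $z$ do not face a given $z'\neq z$, so the corresponding values at $z'$ agree. We again call this $z$ the {\em centre}. Its {\em angles} are the three non-zero elements $v(z)-u(z)$, $w(z)-v(z)$ and $u(z)-w(z)$ of $\Z/k$.

Write $u\sim v$ if $v(z)-u(z)\in\{0,\pm1\}$ for all but finitely many $z$. By the uniqueness of centres, this is an equivalence relation. Each side $Q$ of an element of $X$ defines a function $u_Q$ satisfying \eqref{eq:point}, where $u_Q(z)$ is the side facing $Q$. By Lemma~\ref{lem:green}(2) and the finiteness of $s(x,y)$, all the $u_Q$ are equivalent. Let $\mathcal P$ be their equivalence class. It is invariant under $G$.

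For $t\in\Z/k$, let $\langle t\rangle$ be its representative in $(-k/2,k/2)$, with the convention $\langle k/2\rangle=0$. For $u,v,w\in\mathcal P$, define
\[\omega(u,v,w)=\frac1k\sum_{z\in X}\big(\langle v(z)-u(z)\rangle+\langle w(z)-v(z)\rangle+\langle u(z)-w(z)\rangle\big).\]
Only the centre contributes to this sum. Thus $\omega$ is a $G$-invariant alternating cocycle with values in $\frac12\Z$. Its restriction to an orbit $Gu$ defines a class in $H^2(Y;\frac12\Z)$, which is independent of $u$.

\begin{lem}\label{lem:omega}
Up to sign, this class is the image of the Poincar\'e dual of $[K^*]$.
\end{lem}
\begin{proof}
Let $K_z\subseteq z$ be the lift of $K^*$. Map $\wt Y\setminus K_z$ to $\R/k\Z$ by sending the $j$th half-space of $z$ to $j$, and the wedge of $z$ between the $j$th and $(j+1)$st sides to $[j,j+1]$. Consider paths $\gamma$ which avoid every $K_z$ and have endpoints on sides of elements of $X$. Let $w_z(\gamma)\in\Z$ be the variation of this map along $\gamma$. For a loop, $w_z(\gamma)$ is $k$ times its linking number with $K_z$.

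For the path given by an efficient pair, $|w_z|\leq1$ for all but finitely many $z$. The same follows for every path, since a loop links only finitely many of the $K_z$. So we may define the $G$-invariant quantity
\[J(\gamma)=\frac1k\sum_z\big(w_z(\gamma)-\langle w_z(\gamma)\rangle\big)\in\tfrac12\Z.\]
Now take $u=u_Q$ and a base point on $Q$. Consider a singular triangle with vertices in the orbit of the base point and edges $\gamma_1,\gamma_2,\gamma_3$. Its intersection number with $\bigcup_zK_z$ is $\sum_iJ(\gamma_i)$ plus the value of $\omega$ on its vertices. So $\omega$ differs from the intersection cocycle by a coboundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $c\in G$ be the class of $K'^*$. Suppose, for a contradiction, that $c$ fixes no element of $X$.

\begin{claim}
There is $u\in\mathcal P$ such that none of the triples $(u,c^ju,c^{j+1}u)$ with $j\geq1$ has a centre.
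\end{claim}
\begin{proof}[Proof of Claim]
Suppose first that, for some $x\in X$, different sides of $x$ face $c^{-1}x$ and $cx$. Let $Q$ be the side facing $c^{-1}x$, and let $u=u_Q$. The planes $c^jQ$ bound nested half-spaces. The functions $c^ju$ and $c^{j+1}u$ can differ at $z$ only if $z$ lies between $c^jQ$ and $c^{j+1}Q$. For each $z$ this happens for at most one $j$, as required.

Otherwise, let $u(x)$ be the side of $x$ which faces both $c^{-1}x$ and $cx$. Then $cu=u$, and we need only check that $u\in\mathcal P$. Suppose that $z\neq x$ and that $u(z)$ does not face $x$. Then $u(cz)$ faces $z$ but not $cx$, so $cz$ separates $z$ from $cx$. It follows that $u(z)$ faces $cx$, so $z$ separates $x$ from $cx$. Hence $u(x)$ faces $z$, which proves \eqref{eq:point}. The same argument shows that, if $Q$ is a side of $x$, then $u(z)\in\{u_Q(z),u_{cQ}(z)\}$ for all $z\neq x$. So $u\sim u_Q$.
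\end{proof}

A Seifert surface for $K'$ expresses $c^p$ as a product of at most $g$ commutators. This relation gives a polygon with at most $4g+1$ edges, one of which is labelled $c^p$. Triangulate it, and attach the triangles $(1,c^j,c^{j+1})$ for $0<j<p$. We obtain a 2-chain $Z$ for $G$ whose boundary is $p$ times the edge $(1,c)$. Label its vertices by the orbit of $u$. By the claim, at most $4g-1$ of its triangles have a centre.

Let $n=\omega(Z)\in\frac12\Z$. Lemma~\ref{lem:omega} gives
\begin{equation}\label{eq:n}
n\equiv\pm p\operatorname{lk}(K'^*,K^*)\bmod p/2.
\end{equation}
Both dual knots generate $H_1(Y)$, so $p\operatorname{lk}(K'^*,K^*)$ is a unit modulo $p$, and $n\neq0$. If $q=1$, this unit is $\pm a$, where $[K'^*]=a[K^*]$ and $a^2\equiv1\bmod p$. In that case $(2n)^2\equiv4\bmod p$, so $|n|\geq1$. By \eqref{eq:k}, we therefore have in all cases
\begin{equation}\label{eq:big}
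(k-2)|n|\geq4g.
\end{equation}

Let $\phi\colon\Z/k\to\R$ be an odd function with $\phi(1)=0$. Then
\[W_\phi(v,w)=\sum_z\phi(w(z)-v(z))\]
is a finite sum, and it defines an invariant alternating 1-cochain on $\mathcal P$. Evaluating its coboundary on $Z$ gives
\begin{equation}\label{eq:count}
p\,W_\phi(u,cu)=\sum\big(\phi(t_1)+\phi(t_2)+\phi(t_3)\big).
\end{equation}
The sum is over the triangles of $Z$ which have a centre, and $t_1,t_2,t_3$ are the angles at that centre.

Take $\psi(t)=\langle t\rangle-\operatorname{sgn}\langle t\rangle$. If $\omega=0$ on a triangle with a centre, then the $\langle t_i\rangle$ are non-zero and of mixed signs, so the triangle contributes $\pm1$ to \eqref{eq:count}. If $\omega=\pm1$, it contributes $\pm(k-3)$. If $\omega=\pm\frac12$, then one angle is $k/2$, and it contributes $\pm(k/2-2)$. Each contribution is within $1$ of $(k-2)\omega$, so
\begin{equation}\label{eq:psi}
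|p\,W_\psi(u,cu)-(k-2)n|\leq4g-1.
\end{equation}
By \eqref{eq:big}, $W_\psi(u,cu)\neq0$.

For $2\leq t<k/2$, let $\phi_t$ be the odd function supported on $\{\pm t\}$ with $\phi_t(t)=1$, and put $m_t=W_{\phi_t}(u,cu)\in\Z$. Since $\psi=\sum_t(t-1)\phi_t$, some $m_t$ is non-zero. Equation \eqref{eq:count} gives $p|m_t|\leq3(4g-1)$. This is a contradiction if $p\geq12g$.

So $q=1$ and $[K'^*]=\pm[K^*]$. Unless $3t=k$, no centre has all three angles equal to $t$, or all three equal to $-t$. In that case $p|m_t|\leq2(4g-1)$, and so $m_t=0$. Thus the only non-zero $m_t$ is $m_{k/3}=\pm1$. By \eqref{eq:psi}, $|n|$ differs from $\frac{p(k-3)}{3(k-2)}$ by less than $1$. As $p\geq16$ and $k\geq10$, this gives
\[1<\frac p4-1<|n|<\frac p3+1<\frac p2-1.\]
However, \eqref{eq:n} says that $n\equiv\pm1\bmod p/2$. This contradiction shows that $c$ fixes an element of $X$, and so is conjugate into $\pi(P)$.
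\end{proof}

\section{Characterizing slopes}\label{sec:char}
\begin{proof}[Proof of Theorem~\ref{thm:fibred}]
After mirroring both knots, we may assume that $p>0$. A composite fibred knot has fractional Dehn twist coefficient zero \cite{KR}. So each of our knots is a torus knot, is a cable, or has hyperbolic outer piece. Identify the two surgeries with one manifold $Y$, and use primes for the objects associated with $K'$.

We begin with the Seifert fibred pieces. An $(a,b)$-cable of a knot $J$, with winding number $a\geq2$, has genus $\frac12(a-1)(|b|-1)+ag(J)$. We allow $J$ to be trivial if $|b|\geq2$. If this genus is at most $g$, then $|ab|\leq4g+2$ and $a,|b|\leq2g+1$. So if $K$ is a torus knot or a cable, the Seifert fibration of its outer piece extends over $U$, and $K^*$ is a singular fibre of order
\[|p-qab|\geq4g-2>2g+1.\]
In the cable case, the filled piece has incompressible boundary, and the other JSJ pieces of $Y$ are those of $M$. The companions of a fibred knot have non-zero winding number, so they have genus at most $g$. Hence all other singular fibres have order at most $2g+1$.

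Suppose that neither outer piece is hyperbolic. By the uniqueness of the JSJ decomposition and of the Seifert fibrations involved, we may choose the homeomorphism to preserve them. It then takes $K'^*$ to $K^*$, since each is the only singular fibre of order greater than $2g+1$. So the exteriors are homeomorphic, and $K=K'$ by \cite{GL}.

Suppose that exactly one outer piece is hyperbolic, say that of $K$. The class $c$ of $K'^*$ generates $H_1(Y)$, so by Proposition~\ref{prop:core} it is conjugate to a non-trivial element of $\pi(P)$. By \eqref{eq:mal}, every non-trivial power of $c$ has cyclic centralizer. But some such power is a regular fibre of a Seifert piece with non-abelian fundamental group. So this case does not occur.

Finally, suppose that both outer pieces are hyperbolic, and that $g(K')\leq g(K)$. By Proposition~\ref{prop:core}, we may choose base points so that $\pi'(P')\subseteq\pi(P)$. Lemma~\ref{lem:lift} gives a homomorphism
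\[h\colon\pi_1(F')\to\Gamma\quad\text{with}\quad\pi h=\pi'|_{\pi_1(F')}\quad\text{and}\quad h(\lambda')=\lambda^m.\]
Since $\pi'(\lambda')\neq1$, we have $m\neq0$. So $h$ is taut, and Lemma~\ref{lem:taut} gives $g(K')=g(K)$ and $m=\pm1$. Both $\pi'(\lambda')$ and $\pi(\lambda)$ are $p$th powers of generators of their infinite cyclic groups, so $\pi'(P')=\pi(P)$. An accidental curve for $h$ would therefore be homotopic in $Y$ into $U'$. By Lemma~\ref{lem:noacc} applied to $K'$, we conclude that $h$ is clean.

Choose $\nu\in P$ with $\pi(\nu)=\pi'(\mu')$. The homomorphism
\[\xi\mapsto\nu^{-1}h(\mu'\xi\mu'^{-1})\nu\]
agrees with $h$ on $\lambda'$ and has the same projection to $G$. By Lemma~\ref{lem:unique}, it equals $\alpha^ih\alpha^{-i}$ for some $i$. Thus $\mu'\mapsto\nu\alpha^i$ extends $h$ to a homomorphism
\[H\colon\Gamma'\to\Gamma\quad\text{with}\quad\pi H=\pi'\quad\text{and}\quad H(P')\subseteq P.\]

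The fibre groups are the commutator subgroups, so $H$ maps $\pi_1(F')$ into $\pi_1(F)$. This restriction is induced by a map of degree $\pm1$ between surfaces of the same genus, so it is an isomorphism.

Realize $H$ by a map $(M',T')\to(M,T)$. If $H(\mu')$ represents $n[\mu]$ in $H_1(M)$, then this map has degree $\pm n$. Since $H(\alpha')\in P\cap N=\langle\alpha\rangle$, it extends over the solid tori to a map $Y\to Y$ of the same degree, which induces the identity on $G$. As $Y$ is aspherical, the degree is $1$. Hence $n=\pm1$ and $H$ is an isomorphism. By Waldhausen's theorem \cite{Wal}, $H$ is induced by an orientation-preserving homeomorphism $M'\to M$. So $K=K'$ by \cite{GL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $L$-space knot is fibred \cite{Ni07}, strongly quasipositive \cite{Hed} and prime \cite{Krc}. If $g(K)=1$, then $K$ is a trefoil, for which all slopes are characterizing \cite{OStref}. So let $g=g(K)\geq2$, and suppose that $S^3_{p/q}(K')\cong S^3_{p/q}(K)$ with $p/q\geq8g$. This manifold is an $L$-space, so $K'$ is an $L$-space knot. Since $8g\geq4g+8$, Theorem~\ref{thm:alex} shows that $g(K')=g$ and that the dual knots are homologous up to sign.

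To apply Theorem~\ref{thm:fibred}, it remains to check that a non-trivial $L$-space knot has non-zero fractional Dehn twist coefficient. For a torus knot or an $(a,b)$-cable, the coefficient is $1/ab$ \cite{KR}. Otherwise the outer piece is hyperbolic. If $\rho(\mu)=0$, then the fixed points of $\mu$ on $\partial\Hy\setminus\{z_0\}$ are alternately attracting and repelling. So the monodromy moves some arcs to the left and others to the right; compare \cite[Proposition~3.1]{HKM}. However, a strongly quasipositive fibred knot supports the tight contact structure on $S^3$ \cite{Hed}, so its monodromy is right-veering \cite{HKM}. Hence $\rho(\mu)\neq0$, and Theorem~\ref{thm:fibred} gives $K=K'$.
\end{proof}

\end{document}
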